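\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\G}{{\mathbb G}}

\begin{document}

\title{Diagram Invariants and the Length of Untanglings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find $n$-crossing diagrams of the unknot that need $n^2/16$ Reidemeister moves to untangle, and show that this constant is optimal among trigonal diagrams. A new diagram invariant gives the constant $1/12$ for the two-component trivial link. It also gives quadratic bounds for pairs of unknot diagrams on which all the smoothing invariants of Hass and Nowik agree.
\end{abstract}

\section{Introduction}\label{A}

Any two diagrams $D,E$ of a knot or link are related by a sequence of Reidemeister moves. We write $d(D,E)$ for the length of a shortest such sequence, working with diagrams in $S^2$. Lower bounds proved there hold in the plane as well. Let $U$ be the knot diagram with no crossings, and let $u(n)$ be the largest value of $d(D,U)$ over all unknot diagrams $D$ with at most $n$ crossings.

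The growth of $u(n)$ is not known. The exponential upper bound of \cite{HL} was improved by Lackenby \cite{L1} to $(236n)^{11}$, and there is a polynomial bound for each link type \cite{L2}. Early lower bounds appear in \cite{CESS} and \cite{Hay}. Hass and Nowik \cite{HN1} attached a diagram invariant $I_\phi$ to each invariant $\phi$ of two-component links, and used it to find unknot diagrams with $2k+1$ crossings at distance exactly $2k+2$. In \cite{HN2} they found unknot diagrams with $7k-1$ crossings whose distance from $U$ lies between $2k^2+3k-2$ and $2k^2+3k$. This gives $u(n)\ge (2/49-o(1))n^2$, which to our knowledge is the best bound to date. Hayashi and Hayashi \cite{HH} obtained a quadratic bound for diagrams of the two-component trivial link. Their $n$-crossing diagrams can be untangled in about $n^2/18$ moves. For recent work on link diagrams see \cite{SSS}.

In this paper we compute the exact distance from a one-crossing diagram for a two-parameter family of unknot diagrams, and deduce that $u(n)\ge n^2/16$ for all $n\ge 13$. Our diagrams are trigonal, that is, they are obtained by capping off a $3$-braid. We prove that every trigonal diagram of the unknot can be untangled in $n^2/16+O(n)$ moves, so the worst case for this class is determined up to a linear term.

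To go further we introduce an invariant $\kappa$ of a different kind, defined by minimizing over the ways in which the crossings might cancel. With it we find $n$-crossing diagrams of the two-component trivial link that cannot even be split with fewer than $n(n-2)/12$ RIII moves. We also find pairs of $n$-crossing unknot diagrams at distance at least $n(n-1)/54$ on which $I_\phi$ takes the same value for every $\phi$.

The natural goal is to decide whether $u(n)=O(n^2)$. We do not achieve this, and our improvement of the bound on $u(n)$ is in the constant and not in the exponent. We do prove that no choice of $\phi$ can raise the exponent.

\section{The invariants}\label{B}

We first recall what we need from \cite{HN1}. Let $a$ be a crossing of an oriented knot diagram $D$. The oriented smoothing at $a$ is an ordered, oriented two-component link $D^a$, whose first component is the one that arrives at $a$ on the overstrand. Let $\phi$ be an invariant of such links with values in a set $S$, and let $\G_S$ be the free abelian group on symbols $X_s,Y_s$, $s\in S$. The \emph{term} of $a$ is $X_{\phi(D^a)}$ if $a$ is positive and $Y_{\phi(D^a)}$ if $a$ is negative. The invariant $I_\phi(D)\in\G_S$ is the sum of the terms of all crossings.

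It is shown in \cite[Section 2]{HN1} that an RI or RII move does not affect the terms of the crossings that it neither creates nor removes. An RIII move can affect only one term, that of the crossing between the top and bottom strands. When $\phi$ is the linking number $lk$, the change in $I_{lk}$ is, up to sign,
\begin{equation}\label{R}
\begin{array}{ll}
X_0 \text{ or } Y_0 & \text{for an RI move,}\\
X_k+Y_k \text{ or } X_k+Y_{k+1} & \text{for an RII move,}\\
X_k-X_{k+1} \text{ or } Y_k-Y_{k+1} & \text{for an RIII move.}
\end{array}
\end{equation}

Parametrize $D$ by a circle. Each crossing then has two points on the circle, its \emph{overpoint} and its \emph{underpoint}. Two crossings are \emph{interlaced} if their points alternate around the circle. The crossings between the two components of $D^a$ are those interlaced with $a$, so $lk(D^a)$ is half the sum of their signs. In particular this sum is even.

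We now define the new invariant. A \emph{pairing} of a knot diagram $D$ is a partition of its crossings into singletons and pairs, where the two members of each pair have opposite signs. A pairing determines a system of chords of the circle. For a singleton we join its overpoint to its underpoint. For a pair we draw two chords, one joining the overpoints and one joining the underpoints. Let $\kappa(D)$ be the minimum, over all pairings, of the number of pairs of chords that cross.

There is a version for a diagram $D$ of an oriented two-component link with linking number $0$. Call a crossing \emph{mixed} if it involves both components. A pairing is now a partition of the mixed crossings into pairs of opposite sign. Each pair determines one chord in each of the two parametrizing circles. We let $\kappa(D)$ be the minimum, over all pairings, of the number of pairs of chords that cross, added over the two circles.

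The proof of the next theorem uses the double point curves of the surface traced out by a sequence of moves. These curves are a standard tool for knotted surfaces \cite{CS}. Fiedler and Kurlin \cite{FK} used the traces of crossings to obtain lower bounds for isotopies of knots in a solid torus.

\begin{thm}\label{kappa}
\begin{enumerate}
\item A sequence of Reidemeister moves from a knot diagram $D$ to $U$ contains at least $\kappa(D)/3$ RIII moves.
\item A sequence of Reidemeister moves from a two-component diagram $D$ to a diagram with no mixed crossings contains at least $\kappa(D)$ RIII moves.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Suppose the sequence has $T$ RIII moves. Realize it as a continuous family $D_t$, $0\le t\le 1$, parametrized by a circle $C$, and mark in $C\times[0,1]$ the overpoints and underpoints of each $D_t$. The marked points form curves. At an RI move the two points of a crossing meet and the curve turns back in time. At an RII move the same happens to the two overpoints, and to the two underpoints. At an RIII move two marked points pass through each other on each of the three strands, giving three transverse double points. There are no other double points. No curve reaches $C\times\{1\}$, so we may cap off that end and obtain a disc bounded by $C$, containing arcs and closed curves with $3T$ double points in all.

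Follow a crossing $a$ of $D$ forward in time. On reaching an RII move at which the current crossing appears or disappears, switch to the other crossing of that move and reverse the direction of time. This process is reversible, so it does not cycle. It ends either at an RI move or at a different crossing $b$ of $D$. In the first case declare $a$ a singleton. Its overpoint and underpoint are then the two ends of one arc. In the second case pair $a$ with $b$. There was an odd number of switches, each of which changes the sign, so $a$ and $b$ have opposite signs. One arc joins their overpoints and another joins their underpoints.

We have found a pairing whose chords have the same endpoints as the arcs. If two chords cross, then the corresponding arcs must meet in the disc. Hence $\kappa(D)\le 3T$.

(2) Carry out the same construction in two discs, one for each component, marking only the points of mixed crossings. An RI move involves no mixed crossing, and the two crossings of an RII move are either both mixed or both not. So we obtain a pairing of the mixed crossings. An RIII move whose strands all belong to one component involves no marked points. In any other RIII move exactly one strand carries two marked points, so the move gives exactly one double point. Hence $\kappa(D)$ is at most the number of RIII moves.
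\end{proof}

\section{Application to knot diagrams}\label{C}

We draw a word $w$ in the letters $\sigma_1^{\pm1},\sigma_2^{\pm1}$ as a braid running from left to right, on three levels numbered $1,2,3$. The letter $\sigma_i$ is a positive crossing when both of its strands point to the right. For $i,j\in\{1,2\}$ let $[w]_{i,j}$ be the following diagram. Join the left ends on levels $i,i+1$ by a cap, join the right ends on levels $j,j+1$ by a cap, and join the two remaining ends by an arc with no crossings. Diagrams of this form are called \emph{trigonal} \cite{BKP}.

We use the following facts, and the analogues of (a) and (b) at the left end.
\begin{itemize}
\item[(a)] One RI move changes $[w\sigma_j^{\pm1}]_{i,j}$ to $[w]_{i,j}$.
\item[(b)] $[w\sigma_{3-j}^{\pm1}]_{i,j}$ and $[w\sigma_j^{\mp1}]_{i,3-j}$ are the same diagram. In both, the strand of $w$ that ends on level $2$ crosses an arc joining levels $1$ and $3$, in the same manner, and then leaves.
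\item[(c)] Each of the replacements $\sigma_2\sigma_1\cdot\sigma_2^{-1}\to\sigma_1^{-1}\cdot\sigma_2\sigma_1$ and $\sigma_1\sigma_2\cdot\sigma_1^{-1}\to\sigma_2^{-1}\cdot\sigma_1\sigma_2$ is one RIII move.
\end{itemize}

Let $h_m=(\sigma_2\sigma_1)(\sigma_1\sigma_2)(\sigma_2\sigma_1)\cdots$ be the word with $m$ two-letter blocks. In this braid one strand makes $m$ half turns around the other two. Put $j=2$ if $m$ is even and $j=1$ if $m$ is odd, so that the last block of $h_m$ is $\sigma_{3-j}\sigma_j$. For $m,q\ge0$ define
$$D_{m,q}=[\,\sigma_1^{m+q+1}\;h_m\;\sigma_{3-j}^{-q}\,]_{2,j}.$$
This diagram has $3m+2q+1$ crossings, and $D_{0,0}$ is an unknot diagram with one crossing.

The family combines two known mechanisms. As in \cite{HN2}, a row of crossings must slide past many strands before it can cancel. As in \cite{HH}, removing one of those strands produces a further crossing of the row. The homomorphism in the proof below is a variant of the one in \cite{HN2}.

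\begin{thm}\label{exact}
$D_{m,q}$ is a diagram of the unknot, and
$$d(D_{m,q},D_{0,0})=q(m+1)+\frac{m(m+3)}2.$$
Every shortest sequence from $D_{m,q}$ to $D_{0,0}$ contains exactly $m$ RI moves, and contains no RII move that creates crossings.
\end{thm}

\begin{proof}
Denote the stated value by $F$. If $q>0$, use (c) to move one negative letter to the left through the $m$ blocks, and then cancel it by an RII move. This takes $D_{m,q}$ to $D_{m,q-1}$ in $m+1$ moves. If $m>0$, then by (a) and (b) one RI move takes $D_{m,0}$ to
$$[\sigma_1^{m+1}h_{m-1}\sigma_{3-j}]_{2,j}=[\sigma_1^{m+1}h_{m-1}\sigma_j^{-1}]_{2,3-j}=D_{m-1,1}.$$
So we reach $D_{0,0}$ in $q(m+1)+\sum_{i=1}^m(1+i)=F$ moves.

For the lower bound we compute $I_{lk}(D_{m,q})$. Let $x,y,z$ be the strands of the braid that start on levels $1,2,3$. The strands $x$ and $y$ cross $m+2q+1$ times, so for either parity of $m$ the right cap joins $x$ to $z$. The knot therefore runs to the right along $x$, to the left along $z$, and to the right along $y$. Among the crossings of $x$ with $y$, the $m+q+1$ on the left are positive and the $q$ on the right are negative. The $2m$ crossings of $h_m$ are negative. Number the blocks of $h_m$ from right to left by $k=q,\dots,q+m-1$. In block $k$, let $a_k$ be the crossing of $z$ with $x$ and let $b_k$ be the crossing of $z$ with $y$.

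Any two crossings of $x$ with $y$ are interlaced. A positive one is also interlaced with every $b_k$ and with no $a_k$. Its smoothing has linking number $\frac12((m+q)-q-m)=0$. A negative one is interlaced with every $a_k$ and with no $b_k$. Its smoothing has linking number $\frac12((m+q+1)-(q-1)-m)=1$.

The crossing $a_k$ is interlaced with the $q$ negative crossings of $x$ with $y$, with the $b_i$ for $i<k$, and possibly with $b_k$. The sum of their signs is $-k$ or $-k-1$. Since it is even, the linking number is $-\lceil k/2\rceil$.

The crossing $b_k$ is interlaced with the $m+q+1$ positive crossings, with the $q+m-1-k$ crossings $a_i$ for $i>k$, and possibly with $a_k$. The sum of their signs is $k+2$ or $k+1$, so the linking number is $\lfloor k/2\rfloor+1$. Altogether
$$I_{lk}(D_{m,q})=(m+q+1)X_0+qY_1+\sum_{k=q}^{q+m-1}\left(Y_{-\lceil k/2\rceil}+Y_{\lfloor k/2\rfloor+1}\right).$$

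Define a homomorphism $g:\G_\Z\to\Z$ by
$$g(X_k)=-\max(|k|,|k+1|),\qquad g(Y_k)=|k|+1.$$
Then $g(X_0)=-1$ and $g(Y_0)=1$. The values $g(X_k+Y_k)$ and $g(X_k+Y_{k+1})$ lie in $\{0,1\}$, while $g(X_k-X_{k+1})$ and $g(Y_k-Y_{k+1})$ have absolute value at most $1$. By (\ref{R}), a Reidemeister move changes $g\circ I_{lk}$ by at most $1$. Now
$$g(I_{lk}(D_{m,q}))=-(m+q+1)+2q+\sum_{k=q}^{q+m-1}(k+3)=F-1,$$
and $g(I_{lk}(D_{0,0}))=-1$. So at least $F$ moves are needed.

In a sequence of length $F$, every move lowers $g\circ I_{lk}$ by $1$. An RII move that creates crossings does not do so. An RI move does so only if it removes a negative crossing or creates a positive one, and in both cases it raises the writhe by $1$. The writhe goes from $1-m$ to $1$, so there are exactly $m$ RI moves.
\end{proof}

The moves used above take place away from the arc that closes the diagram, and $I_{lk}$ is additive under connected sum. So the same distance is obtained if any fixed knot diagram is inserted in that arc. In particular the formula holds for a family of diagrams of every knot type.

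\begin{cor}\label{sixteen}
For every $n\ge13$ there is a trigonal unknot diagram $D$ with $n$ crossings and $d(D,U)\ge n^2/16$.
\end{cor}

\begin{proof}
Choose $m\equiv n-1 \pmod 2$ with $|m-\frac{n-1}4|\le1$, and put $q=(n-1-3m)/2$. Then $m,q\ge0$, since $n\ge13$, and
$$F=\frac{(n-1)(m+1)}2-m^2=\frac{n^2+6n-7}{16}-\Big(m-\frac{n-1}4\Big)^2 .$$
Hence $d(D_{m,q},U)\ge F-1\ge (n^2+6n-39)/16\ge n^2/16$.
\end{proof}

We now show that no trigonal diagram does better, apart from a linear term.

\begin{thm}\label{upper}
There is a constant $C$ such that $d(D,U)\le n^2/16+Cn$ for every trigonal diagram $D$ of the unknot with $n$ crossings.
\end{thm}

\begin{proof}
Let $\Delta$ be the word $\sigma_1\sigma_2\sigma_1$. For a letter $s$, let $\bar s$ be the letter with the same exponent and the other index. Put $s^{(k)}=s$ for even $k$ and $s^{(k)}=\bar s$ for odd $k$. Divide the letters into the two \emph{classes} $\{\sigma_1,\sigma_2^{-1}\}$ and $\{\sigma_1^{-1},\sigma_2\}$. The letters outside the class of $s$ are $\bar s$ and $s^{-1}$. We need three observations.

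First, $s\Delta^k$ can be changed to $\Delta^ks^{(k)}$ in at most $|k|+2$ moves. By taking mirror images we may assume $k>0$. For a positive letter, one RIII move changes $s\Delta$ to $\Delta\bar s$, so $k$ moves suffice. For a negative letter, create a cancelling pair to the right of $\Delta^k$, move its positive member to the left, and cancel it with $s$.

Second, if $s$ has exponent $\epsilon$, then at most two moves change $s\bar s$ to $\Delta^\epsilon s^{-1}$, by way of $s\bar s s\cdot s^{-1}$.

Third, a factor $\Delta^{\pm1}$ next to a cap can be removed in at most three moves, and this changes the index of the cap. Indeed, after at most one RIII move we can apply (a), then (b), then an RII move.

Now let $D=[w]_{i,j}$ and read $w$ from left to right. We keep the part already read in the form
$$\Delta^{k_0}\,(\Delta^{k_1}s_1)\cdots(\Delta^{k_r}s_r),$$
subject to the condition
\begin{equation}\label{alt}
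s_l^{(k_{l+1})}\text{ and }s_{l+1}\text{ are in the same class, for }1\le l<r.
\end{equation}
Call the bracketed factors \emph{cells}. The next letter $t$ is treated in one of three ways.
\begin{enumerate}
\item If $r=0$, or if $t$ is in the class of $s_r$, we \emph{open} a new cell $\Delta^0t$.
\item If $t=\bar s_r$, we \emph{turn} the last cell, replacing $\Delta^{k_r}s_rt$ by $\Delta^{k_r+\epsilon}s_r^{-1}$, where $\epsilon$ is the exponent of $s_r$.
\item If $t=s_r^{-1}$, we \emph{close} the last cell. That is, we cancel $s_rt$, move $\Delta^{k_r}$ to the left past $s_{r-1}$ if $r>1$, and combine it with $\Delta^{k_{r-1}}$.
\end{enumerate}
Each step preserves (\ref{alt}). At most $n$ factors $\Delta^{\pm1}$ are ever created, so cancelling them against each other costs at most $3n$ moves in all. The total cost is therefore $O(n)+\sum_c|k(c)|$, where $c$ runs over the cells that get closed and $k(c)$ is the power of $\Delta$ in $c$ when it is closed.

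The exponent of the letter in a cell changes sign at each turn of that cell, and at no other time. So the turns of one cell contribute alternately $+1$ and $-1$ to its power of $\Delta$, with total $0$ or $\pm1$. Call a closed cell \emph{marked} if this total is nonzero. For closed cells $c,c'$ write $c\le c'$ if $c'=c$ or if $c'$ is opened and closed during the lifetime of $c$. Then $|k(c)|$ is at most the number of marked cells $c'\ge c$. Consequently $\sum_c|k(c)|$ is at most the sum of the depths of the marked cells, where the \emph{depth} of $c'$ is the number of closed cells $c\le c'$.

Suppose there are $N$ closed cells, of which $M$ are marked. Each closed cell uses one letter of $w$ to open and one to close, and a marked cell uses at least one more. So $2N+M\le n$. List the marked cells in order of nonincreasing depth. If $c'$ is the $l$th of them, none of the earlier ones satisfies $c\le c'$, so $c'$ has depth at most $N-l+1$. Therefore
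$$\sum_c|k(c)|\le MN-\frac{M(M-1)}2\le \frac{Mn}2-M^2+\frac M2\le\frac{n^2}{16}+\frac n2 .$$

When all of $w$ has been read, we work inward from both caps. We remove powers of $\Delta$ by the third observation, and letters by (a), for as long as possible. This takes $O(n)$ moves. If at most one of the letters $s_l$ remains, then the diagram has at most one crossing and we are done.

Suppose that at least two remain. Move all remaining powers of $\Delta$ to the left and into the cap. By (\ref{alt}), we obtain a trigonal diagram of the same knot in which all letters lie in one class and neither end letter can be removed by (a). This is Conway's normal form of a two-bridge link, with entries $e_1,\dots,e_p$ of one sign and $\sum|e_i|\ge2$. Its determinant is the numerator of the continued fraction $[\,|e_1|,\dots,|e_p|\,]$ \cite{Con}, which is at least $2$. The unknot has determinant $1$, so this case does not occur.
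\end{proof}

\section{Application to link diagrams}\label{D}

We use Conway's tangle notation \cite{Con}. The tangle $[h]$ is a horizontal \emph{row} of $|h|$ crossings, $[1/v]$ is a vertical \emph{column} of $|v|$ crossings, and a minus sign denotes the mirror image. For positive integers $h,v,v'$ let $N(h,v,v')$ and $N'(h,v,v')$ be the numerator closures of
$$[h]+[1/v]+[-h]+[-1/v']\qquad\text{and}\qquad [h]+[-h]+[1/v]+[-1/v'],$$
respectively. Each is a necklace of four boxes. A column is unchanged when it is turned over, so $h$ flypes take the first diagram to the second. In the second, $h$ RII moves cancel the rows and leave the closed $2$-braid with $v$ crossings of one sign and $v'$ of the other. In particular $N(h,v,v)$ represents the two-component trivial link, and $N(h,v+1,v)$ represents the unknot.

\begin{thm}\label{link}
The diagram $N(h,2h+1,2h+1)$ of the two-component trivial link has $n=6h+2$ crossings. Any sequence of Reidemeister moves that takes it to a diagram with no mixed crossings contains at least $n(n-2)/12$ RIII moves.
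\end{thm}

\begin{proof}
Put $v=2h+1$. Since $v$ is odd, both strands of each box pass from its left side to its right side. So each component goes once around the necklace, and every crossing is mixed. Orient the two components in the same direction around the necklace. They meet the crossings of a row in the same order, and the crossings of a column in opposite orders.

The crossings in one box all have the same sign. The two rows have opposite signs, and so do the two columns. Name the rows $H^\pm$ and the columns $V^\pm$ according to their signs. After reversing both orientations if necessary, both components meet the boxes in the order $H^+,V^+,H^-,V^-$. On each circle the positive crossings thus fill an interval, and the negative crossings fill the complementary interval. It follows that two pairs have crossing chords in a given circle exactly when their positive members occur there in the same order as their negative members.

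Take any pairing, and let $e\le h$ be the number of pairs of type $V^+H^-$. Then there are $e$ pairs of type $H^+V^-$, $h-e$ of type $H^+H^-$, and $v-e$ of type $V^+V^-$.

A pair of type $H^+H^-$ and a pair of type $V^+V^-$ have crossing chords in both circles. Next consider a pair of type $V^+H^-$ together with another pair of type $V^+H^-$ or $V^+V^-$. Their negative members have the same order on the two circles, while their positive members have opposite orders. So their chords cross in exactly one circle. For the same reason, a pair of type $H^+V^-$ and another pair of type $H^+V^-$ or $V^+V^-$ have crossing chords in exactly one circle. The number of pairs of chords that cross is therefore at least
$$2(h-e)(v-e)+2e(v-e)+2\binom e2=2h(v-e)+e(e-1).$$
This is decreasing in $e$ for $e\le h$, so
$$\kappa\ge 2hv-h^2-h=3h^2+h=n(n-2)/12.$$
Now apply Theorem \ref{kappa}(2).
\end{proof}

\section{Relation between the invariants}\label{E}

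In this section we describe two limitations of the invariants $I_\phi$. The first is that, even taken all together, they can fail to detect a quadratic distance.

\begin{thm}\label{blind}
Let $h$ be even and let $v=7h/2$. The unknot diagrams $D=N(h,v+1,v)$ and $E=N'(h,v+1,v)$ both have $n=9h+1$ crossings, and $I_\phi(D)=I_\phi(E)$ for every $\phi$. Any sequence of Reidemeister moves from $D$ to $E$ contains at least $n(n-1)/54$ RIII moves.
\end{thm}

\begin{proof}
Since $h$ is even, each row joins top to top and bottom to bottom. So in both diagrams the knot runs through the columns just as it does in the closed $2$-braid. We orient it upward in the first column and downward in the second. It visits the two columns alternately, twice each, and meets the crossings of a column in the same order on both visits. The two strands of a row point in opposite directions. The two columns have opposite signs, and so do the two rows.

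We first compare the terms of $D$ and $E$. In both diagrams, smoothing a crossing of the first column gives the trivial link, and smoothing one of the second column gives the same oriented Hopf link. The components of these links can be interchanged by an isotopy, so their order does not matter.

Smoothing a crossing of a row cuts the necklace open. The result is the connected sum $J$ of the two closed $2$-braids formed from the columns separately. One of these is a knot, and the other is a link with interchangeable components. So the oriented link $J$ is the same for both rows and for both diagrams. Its first component is the one on the left of the cut exactly when the strand pointing to the right is the overstrand. The overstrand alternates along a row, so each row yields each of the two orderings of $J$ exactly $h/2$ times. Thus $I_\phi(D)=I_\phi(E)$.

The diagram $E$ can be untangled using only RI and RII moves. By Theorem \ref{kappa}(1) it therefore suffices to show that $\kappa(D)\ge n(n-1)/18$.

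Take any pairing of $D$. Let $k$ be the number of pairs consisting of two column crossings, and let $e$ be the number of column crossings that are singletons. At most $2h$ column crossings are paired with row crossings, so
$$2k+e\ge 2v+1-2h.$$
Any two column crossings are interlaced, so the chords of the $e$ singletons give $\binom e2$ crossing pairs.

Let $\{a,b\}$ be one of the $k$ pairs. The crossings $a$ and $b$ lie in different columns. Their four points divide the circle into four arcs, and their two chords cut off two opposite arcs $A_1$ and $A_2$. Each of the four arcs passes once through a row. Opposite arcs pass through different rows, since the two passages from the first column to the second use different rows, as do the two passages back. So every crossing of one row has exactly one point in $A_1$ and none in $A_2$, and the reverse holds for the other row. A column crossing other than $a$ and $b$ has either one point in each of $A_1,A_2$ or no point in either.

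If a singleton or pair has an odd number of points in $A_i$, then one of its chords crosses the chord that cuts off $A_i$. For a singleton row crossing, or a row crossing paired with a column crossing, this happens for at least one $i$. Two row crossings that are paired lie in different rows, so for them it happens for both $i$. Hence the chords of $\{a,b\}$ are crossed at least $2h$ times by chords of singletons and pairs that contain row crossings.

The number of pairs of chords that cross is therefore at least
$$2hk+\binom e2\ \ge\ h(2v+1-2h)-he+\binom e2\ \ge\ h(5h+1)-\frac{h(h+1)}2 .$$
The last expression equals $h(9h+1)/2=n(n-1)/18$.
\end{proof}

The second limitation concerns the exponent. For a knot type $K$, let $R_\phi(K)$ be the set of all changes in $I_\phi$ produced by one Reidemeister move on a diagram of $K$. The lower bound that $I_\phi$ provides for $d(D,E)$ is the least number of elements of $R_\phi(K)$ whose sum is $I_\phi(D)-I_\phi(E)$.

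\begin{thm}\label{ceiling}
For every $\phi$ and every $n$-crossing diagram $D$ of $K$, the element $I_\phi(D)$ is a sum of at most $2n^2$ elements of $R_\phi(K)$. So for two diagrams with at most $n$ crossings, no invariant $I_\phi$ gives a lower bound greater than $4n^2$.
\end{thm}

\begin{proof}
We show that the term of each crossing $a$ is a sum of at most $2n-1$ elements of $R_\phi(K)$. Let $\ell$ be the loop that leaves $a$ on the understrand and returns on the overstrand. Push a short piece of the overstrand at $a$ along $\ell$, forming a thin finger with one side on either side of $\ell$. The tip of the finger crosses over $\ell$ once, and we continue to call this crossing $a$. The \emph{first side} of the finger is the one that the oriented knot traverses before the tip.

Whenever the tip meets a strand $\tau$ crossing $\ell$, we pass it by an RII move followed by an RIII move. The tip goes under $\tau$ if $\tau$ is an earlier part of the first side, and over $\tau$ otherwise. These moves are legitimate. If the tip goes over $\tau$, then it is the top strand of the RIII move. If it goes under, then $\tau$ is the top strand, because the finger lies over all the original strands. We stop just before the end of $\ell$.

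The term of $a$ can change only when $a$ is the crossing between the top and bottom strands of an RIII move. It is then the only term that changes, so it changes by an element of $R_\phi(K)$. This happens when $\ell$ passes under an original strand, which occurs at most $n-1$ times. It also happens when $\ell$ passes under the second side of the finger, which occurs at most once for each self-crossing of $\ell$. So there are at most $2n-2$ changes.

In the final diagram, the loop leaving $a$ on the understrand consists of a short arc with no crossings followed by the first side of the finger. This side lies over all other strands, and at each of its self-crossings the earlier part lies over the later part. An isotopy fixing a neighborhood of $a$ therefore shrinks the loop to a kink. The term of $a$ is now the term of a kink in a diagram of $K$, and so it belongs to $R_\phi(K)$.
\end{proof}

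The invariant $\kappa$ is also at most quadratic in the number of crossings, since it counts pairs of chords. If $u(n)$ grows faster than $n^2$, then proving this will require diagrams that are not trigonal, and a tool other than $I_\phi$ and $\kappa$.

\end{document}
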